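\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\start}{start}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\halt}{stop}
\newcommand{\tup}[1]{{\bm{#1}}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\marked}{\mathbf{1}^{\bullet}}

\begin{document}

\title[Undecidability and Universality of Minion Homomorphisms]{Clones on Finite Sets up to Minion Homomorphisms: Undecidability and Universality}
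\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is undecidable whether there is a minion homomorphism between the clones of two given finite algebras. This remains true when the first algebra is idempotent and lives on a fixed set, and the second is a fixed three-element algebra. For every two-element target the problem is decidable. The proof also gives an explicit height~1 Mal'cev condition that is undecidable for finite idempotent algebras. We further show that every countable poset embeds into the pp-constructibility poset of finite structures, even if we only allow binary relations whose projections have bounded size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most structural properties of a finite algebra depend only on its clone of term operations, so a classification of clones would amount to a classification of finite algebras. On two elements this was achieved by Post \cite{Post}. On larger sets there are continuum many clones and no description is in sight, which has led to the study of coarser ways of comparing them.

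One such way comes from the theory of constraint satisfaction. A \emph{minion homomorphism} between two clones is a map that preserves arities and commutes with identifying and permuting variables. Ordering clones by the existence of such maps, and identifying clones that map to each other, gives the \emph{minion homomorphism poset}. A clone is higher in this poset if it satisfies more identities of height~1. For polymorphism clones of finite relational structures, the order coincides with primitive positive (pp-) constructibility \cite{wonderland}.

The parts of this poset that have been computed are remarkably orderly. They include the Boolean clones \cite{BV} and their products \cite{Olsak}, the self-dual clones on three elements \cite{BVZ}, and the clones of disjoint unions of directed cycles \cite{BSV}. Barto and Kapytka \cite{BK} classified the clones determined by binary relations whose projections have at most two elements, and found a lattice covered by two chains. They also showed that every equivalence class of clones on finite sets has a canonical representative, its minion core. These results suggest that finite algebras might admit a general classification up to minion homomorphisms. The least one would ask of such a classification is a procedure that compares two given algebras.

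Some neighbouring problems do have such a procedure. The existence of a \emph{clone} homomorphism between the clones of two finite algebras is decidable, since it is enough to guess the images of the basic operations and test membership in a finitely generated variety. The existence of a minion homomorphism is decidable whenever the target is given by finitely many relations \cite{PCSP}. On the negative side, Larrauri \cite{Larrauri} proved undecidability results for minion homomorphisms into polymorphism minions of promise templates. There the sources are minions that describe relaxation algorithms and have infinite parts, and the targets are not clones.

Our main result (Theorem~\ref{thm:main}) is that no procedure exists for finite algebras. We exhibit a three-element algebra $\alg D$ and a finite set $A$ such that it is undecidable whether the clone of a given idempotent algebra on $A$ has a minion homomorphism to the clone of $\alg D$. The size of $\alg D$ is optimal, because the problem is decidable for every two-element target (Theorem~\ref{thm:boolean}). It is also undecidable whether two finite idempotent algebras are equivalent, and whether a finite algebra has the same minion core as $\alg D$.

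The obstruction to a homomorphism is an explicit Mal'cev condition of height~1, and this condition is itself undecidable for finite idempotent algebras. Several properties of finite algebras are known to be undecidable, among them having a finite equational basis \cite{McKenzie}, being finitely related \cite{Moore}, and having a term that is a near-unanimity term on a prescribed subset \cite{MarotiU}. In contrast, the classical Mal'cev conditions are decidable, often in polynomial time for idempotent algebras \cite{FV,MarotiD}.

Our second result (Theorem~\ref{thm:universal}) concerns finite relational structures, where the order is decidable. Infinite antichains and infinite descending chains were found in \cite{BV,BSV}. We show that there is no restriction at all: every countable poset embeds into the pp-constructibility poset. This already happens in the class studied in \cite{BK} once the bound two on the size of projections is replaced by a larger constant.

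Both proofs rest on one family of identities, indexed by connected sets of faces of a Boolean cube. A finite algebra can evaluate an automaton along a term, and the identities then detect whether two words are connected, by changing one bit at a time, inside the language of the automaton. Simulating a machine by such changes is a standard idea in reconfiguration problems, see e.g.\ \cite{Wrochna}. For universality we use that finite sets of integers, compared by divisibility, form a universal poset \cite{FHL}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:three} introduces the algebra $\alg D$ and the identities. Section~\ref{sec:algebras} proves the undecidability result and the decidability for Boolean targets. Section~\ref{sec:binary} proves universality, and Section~\ref{sec:conclusion} lists some open problems.

\section{Clones and minions}\label{sec:prelim}

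In this section we recall the notions we need and two facts from \cite{BK}. We write $[n]=\{1,\dots,n\}$ and use boldface for tuples. All operations have positive arity.

\subsection{Clones and minion homomorphisms}

An \emph{algebra} $\alg A$ is a finite set with finitely many basic operations. It is given to an algorithm by the tables of these operations. Its clone of term operations is $\Clo(\alg A)$. The algebra is \emph{idempotent} if $f(x,\dots,x)=x$ for all its operations $f$. For a set $\Gamma$ of relations, $\Pol(\Gamma)$ is the clone of all operations that preserve them.

We also use multisorted clones in the sense of \cite{BK}. A multisorted operation is a tuple of operations of the same arity, one on each sort. Every coordinate of a multisorted relation is assigned a sort, and the operation acts on that coordinate by the corresponding component.

For an $n$-ary $f$ and $\alpha\colon[n]\to[m]$, the \emph{minor} $f^{(\alpha)}$ is the operation $(x_1,\dots,x_m)\mapsto f(x_{\alpha(1)},\dots,x_{\alpha(n)})$. A \emph{minion homomorphism} $\xi\colon\cC\to\cC'$ is an arity-preserving map with $\xi(f^{(\alpha)})=\xi(f)^{(\alpha)}$ for all $f$ and $\alpha$. We write $\cC\le\cC'$ if one exists, and $\cC\sim\cC'$ if $\cC\le\cC'\le\cC$.

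An identity has \emph{height~1} if each side contains exactly one operation symbol. A clone \emph{satisfies} a set of such identities if the symbols can be interpreted in it so that the identities hold. If $\cC\le\cC'$, then $\cC'$ satisfies every such set that $\cC$ does.

\subsection{Homomorphisms into clones on finite sets}

Let $B$ be a finite set. We write $\cC^{(B)}$ for the $|B|$-ary members of $\cC$, with their coordinates indexed by $B$. A tuple $\tup b\in B^n$ is a map $[n]\to B$, so it defines a minor $f^{(\tup b)}\in\cC^{(B)}$ of every $n$-ary $f\in\cC$.

\begin{lemma}[{\cite[Section 5]{BK}}]\label{lem:X}
For every map $X\colon\cC^{(B)}\to B$, the formula $\xi_X(f)(\tup b)=X(f^{(\tup b)})$ defines a minion homomorphism from $\cC$ to the clone of all operations on $B$. Every such homomorphism has this form.
\end{lemma}

For algebras $\alg A$ and $\alg B$ there are thus finitely many candidates $\xi_X$ for a homomorphism $\Clo(\alg A)\to\Clo(\alg B)$. A candidate that fails is refuted by a single term. So the pairs with $\Clo(\alg A)\not\le\Clo(\alg B)$ are recursively enumerable.

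The next lemma is proved in \cite[Section 5]{BK} for $k=2$, and the argument works for every $k$.

\begin{lemma}\label{lem:sorts}
Let $\Gamma$ be a finite set of unary and binary relations on a multisorted set whose sorts have at least $2$ and at most $k$ elements. Assume that $\Gamma$ contains all singleton unary relations. Then $\Pol(\Gamma)\sim\Pol(\Psi)$ for a finite set $\Psi$ of binary relations on a finite set whose projections have at most $k$ elements.
\end{lemma}

\begin{proof}
Let $B$ be the disjoint union of the sorts. Let $\Psi$ consist of the relations of $\Gamma$ and the sorts themselves, with each unary relation replaced by its diagonal in $B^2$. Restriction to the sorts shows that $\Pol(\Psi)\le\Pol(\Gamma)$.

Conversely, let $f\in\Pol(\Gamma)^{(B)}$. As $f$ is idempotent, it depends on at least one coordinate. Suppose that all coordinates on which some component of $f$ depends lie in one sort $S\subseteq B$. Then let $X(f)$ be the value of the component $f_S$ on a tuple with entry $b$ at every coordinate $b\in S$. In all other cases choose $X(f)$ arbitrarily. For every $g\in\Pol(\Gamma)$, the operation $\xi_X(g)$ agrees with $g_S$ on each sort $S$, so it preserves $\Psi$.
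\end{proof}

\section{A clone on three elements}\label{sec:three}

In this section we define the target algebra $\alg D$ and the identities that its clone fails to satisfy.

\subsection{Faces}

Let $U=\{0,1,*\}$. We order $U$ by $0\sqsubseteq *$ and $1\sqsubseteq *$, and we extend $\sqsubseteq$ to tuples coordinatewise. A tuple $\tup a\in U^n$ is called a \emph{face}, and the Boolean tuples $\tup b\sqsubseteq\tup a$ are its \emph{vertices}. Two faces \emph{meet} if they have a common vertex, that is, if in no coordinate one of them is $0$ and the other is $1$.

\begin{definition}
A nonempty set $P\subseteq U^n$ is \emph{connected} if the graph of the meeting relation on $P$ is connected. It is \emph{pinned} if some coordinate equals $1$ on all members of $P$. It is \emph{loose} if it is connected and not pinned.
\end{definition}

A \emph{Kleene operation} is an operation on $U$ that is monotone with respect to $\sqsubseteq$ and maps Boolean tuples to Boolean values. It maps faces that meet to values that meet. We will often use the following consequence.
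\begin{equation}\label{eq:const}
\text{A Kleene operation that avoids the value $*$ on a connected set is constant on that set.}
\end{equation}

We use the connectives of three-valued logic \cite{Kleene}. The operations $\wedge$ and $\vee$ are the minimum and maximum in the chain $0<*<1$, and $\neg$ exchanges $0$ and $1$ and fixes $*$. We write $x+y$ for the maximum in the chain $0<1<*$. Finally, $z\triangleright x$ equals $x$ if $z=0$ and equals $z$ otherwise. All of these are Kleene operations.

For $P\subseteq U^n$ put
\[
[P](\tup x)=\bigvee_{\tup a\in P}\Bigl(\bigwedge_{a_i=1}x_i\wedge\bigwedge_{a_i=0}\neg x_i\Bigr).
\]
Then $[P](\tup b)=1$ if and only if $\tup b\sqsubseteq\tup a$ for some $\tup a\in P$. Also, $[P](\tup b)=0$ if and only if $\tup b$ meets no member of $P$.

\subsection{The clone}

\begin{definition}
Let $\cD$ be the set of operations $f$ on $U$ with the following properties.
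\begin{enumerate}[label=(D\arabic*)]
\item $f$ is an idempotent Kleene operation.
\item $f$ has a \emph{leader}, that is, a coordinate $i$ such that $f(\tup a)+a_i=f(\tup a)$ for all $\tup a$.
\item $f^{-1}(1)$ has no loose subset.
\end{enumerate}
\end{definition}

The set $\cD$ is a clone. To check (D3) for a composition $f(g_1,\dots,g_k)$, suppose that it is constantly $1$ on a connected set $P$. The image of $P$ under $(g_1,\dots,g_k)$ is a connected subset of $f^{-1}(1)$. So some $g_j$ is constantly $1$ on $P$, and $P$ is pinned.

Let $\alg D$ be the algebra on $U$ with the five basic operations $z+x$,
\[
p(z,x,u,v)=z\triangleright\bigl(x\wedge(u\vee v)\bigr),\qquad
q(z,x,u)=z\triangleright(x\wedge\neg u),
\]
and, for $c\in\{0,1\}$,
\[
j_c(z,u,x)=\begin{cases}*&\text{if $u=*$ and $c\sqsubseteq x$},\\ z&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:generation}
$\Clo(\alg D)=\cD$.
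\end{lemma}

\begin{proof}
Each basic operation satisfies (D1) and has the leader $z$. Suppose that it is constantly $1$ on a connected set. Then $z$ avoids $*$ there, so $z$ is constant. If $z=1$, the set is pinned by $z$. If $z=0$, the operation is one of $+$, $p$, $q$, and the set is pinned by $x$. Hence $\Clo(\alg D)\subseteq\cD$.

Conversely, let $f\in\cD$ and let $z$ be a leader variable of $f$. We build two kinds of terms.

Let $C$ be a connected component of the set of tuples in $f^{-1}(1)$ with $z=0$. By (D3) it is pinned by some variable $x_i$. For a formula $\varphi$ write $\langle\varphi\rangle=z\triangleright(x_i\wedge\varphi)$. We have $\langle x_k\rangle=p(z,x_i,x_k,x_k)$ and $\langle\neg x_k\rangle=q(z,x_i,x_k)$, and
\[
\langle\varphi\vee\psi\rangle=p(z,x_i,\langle\varphi\rangle,\langle\psi\rangle),\qquad
\langle\varphi\wedge\psi\rangle=p(z,\langle\varphi\rangle,\langle\psi\rangle,\langle\psi\rangle).
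\]
Every disjunct of $[C]$ contains $x_i$. Therefore $t_C=z\triangleright[C]$ equals $\langle[C]\rangle$ and is a term operation.

Next, let $\tup a\in f^{-1}(*)$. By (D1), $a_k=*$ for some $k$. Start with $u=x_k$ and successively replace $u$ by $j_c(z,u,x_i)$, for all pairs $(i,c)$ with $c\sqsubseteq a_i$. The resulting term operation $s_{\tup a}$ has the value $*$ on every $\tup b\sqsupseteq\tup a$ and agrees with $z$ elsewhere.

We claim that $f=z+\sum_Ct_C+\sum_{\tup a}s_{\tup a}$. Evaluate both sides at $\tup b$. If $f(\tup b)=*$, then $s_{\tup b}(\tup b)=*$. Otherwise $z\neq *$, and by monotonicity every $s_{\tup a}$ agrees with $z$ at $\tup b$. If $z=1$, both sides are $1$. If $z=0$ and $f(\tup b)=0$, then $\tup b$ meets no member of $f^{-1}(1)$, so every $t_C(\tup b)$ is $0$. If $z=0$ and $f(\tup b)=1$, then $t_C(\tup b)$ is $1$ for the component containing $\tup b$ and is $0$ for the other components.
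\end{proof}

\subsection{A Mal'cev condition}

For a face $\tup a$, let $\tup a[z,y,w]$ be the tuple obtained by replacing $0$ with $z$, $1$ with $y$, and $*$ with $w$.

\begin{definition}
For $P\subseteq U^n$, let $\Sigma(P)$ be the following set of height~1 identities in a ternary symbol $h$ and an $(n+1)$-ary symbol $f$.
\begin{align*}
h(z,z,y)&\approx h(z,y,z)\approx h(y,z,z),\\
f(z,\tup a[z,y,w])&\approx h(z,z,y)\qquad\text{for all }\tup a\in P.
\end{align*}
\end{definition}

If $P$ and $P'$ are loose, then so is the set $P\times P'$ of concatenations. Each of $\Sigma(P)$ and $\Sigma(P')$ implies $\Sigma(P\times P')$, by adding dummy variables. Hence the property
\begin{equation}\label{eq:malcev}
\text{``$\Sigma(P)$ is satisfied for some loose set $P$''}
\end{equation}
is a Mal'cev condition.

\begin{lemma}\label{lem:Dfails}
The clone $\cD$ does not satisfy $\Sigma(P)$ for any loose $P$.
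\end{lemma}

\begin{proof}
Suppose that $h,f\in\cD$ satisfy $\Sigma(P)$. The values $h(0,0,1)$, $h(0,1,0)$, $h(1,0,0)$ are equal and Boolean. One of them is nonzero because $h$ has a leader, so all are $1$. Hence $f(0,\tup a)=1$ for all $\tup a\in P$. The set $\{0\}\times P$ is loose, which contradicts (D3).
\end{proof}

\section{Finite algebras}\label{sec:algebras}

In this section we reduce the halting problem to the comparison of an algebra with $\alg D$. Subsection~\ref{subsec:languages} passes from machines to regular languages, and Subsection~\ref{subsec:algebra} from languages to algebras. The next two subsections prove the two directions of the reduction. Subsection~\ref{subsec:boolean} treats two-element targets.

\subsection{Languages}\label{subsec:languages}

Call two binary words \emph{adjacent} if they have the same length and differ in exactly one position. A \emph{component} of a language $L\subseteq\{0,1\}^*$ is a connected component of this graph restricted to $L$. As for faces, a component is pinned if some position equals $1$ in all its words.

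Consider a deterministic finite automaton over $\{0,1\}$ with state set $Q$, transition function $\delta$, accepting states $\Acc$, and a rejecting sink $\bot$. Instead of an initial state we specify a number $\ell\ge1$ and a map $\varphi\colon\{0,1\}^\ell\to Q$. The state \emph{reached} on a word $uv$ with $|u|=\ell$ is $\delta(\varphi(u),v)$. Let $L(\varphi)$ be the set of words of length at least $\ell$ on which an accepting state is reached.

\begin{lemma}\label{lem:languages}
There is a fixed automaton $(Q,\delta,\Acc,\bot)$ for which it is $\Sigma^0_1$-complete to decide, given $\varphi$, whether $L(\varphi)$ has a component that is not pinned.
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine with one tape, infinite to the right, whose halting problem on nonempty inputs is $\Sigma^0_1$-complete. A configuration of length $n$ is a word of length $n$, over a fixed alphabet, that describes the first $n$ cells, the head and the state. Join two configurations of the same length if one is the successor of the other. Every configuration has at most one successor, and halting configurations have none. So the initial configuration of length $n$ on input $w$ is connected to a halting one exactly when the machine halts on $w$ within the first $n$ cells.

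Encode the letters of the alphabet by the unit vectors in $\{0,1\}^r$. Codes of distinct configurations of the same length then differ in at least two positions. Let $L_w$ consist of the words
\[
c\,x_1y_1x_2y_2\cdots x_ny_n\qquad(n\ge|w|,\ \ c\in\{0,1\}^4,\ \ x_i,y_i\in\{0,1\}^r)
\]
such that $c$, $x=x_1\cdots x_n$ and $y=y_1\cdots y_n$ are as in one of the following rows.
\[
\begin{array}{ll}
c=0101 & x\text{ encodes the initial configuration on }w\\
c=1101 & x\text{ encodes a configuration}\\
c=1111 & x\text{ and }y\text{ encode configurations that are equal or joined}\\
c=1011 & y\text{ encodes a configuration}\\
c=1010 & y\text{ encodes a halting configuration}
\end{array}
\]
Two values of $c$ in this list are adjacent only if they are consecutive. Assign to a word the configuration encoded by $x$ in the first three rows, and by $y$ in the last two. Adjacent words of $L_w$ are assigned configurations that are equal or joined.

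Suppose that the machine does not halt on $w$. Then no component contains both a word with $c=0101$ and a word with $c=1010$. So every component is pinned by the first or the fourth position.

Suppose that it halts on $w$ within $n\ge|w|$ cells. When $c=1101$ we can change $y$ freely, and when $c=1011$ we can change $x$ freely. If $C$ and $C'$ are codes of joined configurations, we can therefore walk through the triples $(c,x,y)$
\[
(1101,C,C'),\ (1111,C,C'),\ (1011,C,C'),\ (1011,C',C'),\ (1111,C',C'),\ (1101,C',C').
\]
So one component follows the whole computation and contains all five values of $c$. It also contains words in which $y$ is zero and words in which $x$ is zero. This component is not pinned.

It remains to produce the automaton. The conditions in the last four rows define a regular language $L'$ that does not depend on $w$. Put $\ell=4+2r|w|$ and let $u$ be a word of length $\ell$. If $u$ does not start with $0101$, the residual $u^{-1}L_w$ equals $u^{-1}L'$. If it does, the residual is empty or is the fixed regular language $L''$ which says that all the remaining $x_i$ encode the blank. Let $Q$ consist of $\bot=\emptyset$ and all residuals of $L'$ and $L''$, with the usual transitions and accepting states. The map $\varphi(u)=u^{-1}L_w$ is computable from $w$, and $L(\varphi)=L_w$.
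\end{proof}

We fix this automaton for the rest of the section.

\subsection{The algebra}\label{subsec:algebra}

Let
\[
A=U^Q\cup\{1,*\}.
\]
We call the elements of $U^Q$ \emph{vectors} and apply $\wedge$ and $\vee$ to them coordinatewise. We order $A$ by $\sqsubseteq$: coordinatewise on vectors, with $*$ above everything, and with $1$ incomparable to all vectors. The \emph{Boolean elements} of $A$ are $1$ and the vectors in $\{0,1\}^Q$.

We need three monotone maps.
\begin{itemize}
\item $\rho\colon A\to U$ sends every vector to $0$ and fixes $1$ and $*$.
\item $\iota\colon U\to A$ sends $0$ to the vector $(1,\dots,1)$ and fixes $1$ and $*$. Thus $\rho\iota$ is the identity.
\item For $s\in A$, the vector $\bar s$ is $s$ if $s$ is a vector, and is the constant vector $(s,\dots,s)$ if $s\in\{1,*\}$.
\end{itemize}
The \emph{support} of $s\in A$ is $\supp s=\{q\in Q\mid\bar s(q)\ne0\}$. It should be thought of as the set of states in which the automaton might be. The supports of $\iota(0)$, $1$ and $*$ all contain $\bot$.

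Given $\varphi$, the algebra $\alg A_\varphi$ on $A$ has five basic operations. The first two are
\[
z+x=\begin{cases}z\vee x&\text{if $z,x$ are vectors},\\ \rho(z)+\rho(x)&\text{otherwise},\end{cases}
\qquad
m(z,u,v)=\begin{cases}*&\text{if }u=v=*,\\ z&\text{otherwise, if }z\in\{1,*\},\\ z\vee(\bar u\wedge\bar v)&\text{otherwise.}\end{cases}
\]
Note that $+$ is a semilattice operation. The other three are
\[
\start(z,\tup e,x_1,\dots,x_\ell),\qquad\step(z,\tup e,s,x),\qquad\halt(z,\tup e,s),
\]
where $\tup e=(e_1,e_2,e_3)$. Their common \emph{trigger} is
\[
\theta=(\rho e_1\wedge\rho e_2)\vee(\rho e_1\wedge\rho e_3)\vee(\rho e_2\wedge\rho e_3).
\]
If $z\in\{1,*\}$, all three return $z$. If $z$ is a vector, they return $z$ when $\theta=0$ and $*$ when $\theta=*$. If $z$ is a vector and $\theta=1$, they are defined as follows.
\begin{itemize}
\item $\start$ returns the vector whose $q$th entry is $[\varphi^{-1}(q)](\rho x_1,\dots,\rho x_\ell)$. Its support consists of the states $\varphi(u)$, where $u$ is a vertex of $(\rho x_1,\dots,\rho x_\ell)$.
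\item $\step$ returns the vector whose $q$th entry is
\[
\bigvee_{\delta(q',1)=q}\bigl(\bar s(q')\wedge\rho x\bigr)\ \vee\bigvee_{\delta(q',0)=q}\bigl(\bar s(q')\wedge\neg\rho x\bigr).
\]
Its support is $\{\delta(q',c)\mid q'\in\supp s,\ c\in\{0,1\},\ c\sqsubseteq\rho x\}$.
\item $\halt$ returns $1$, $z$ or $*$ according to whether $\bigvee_{q\notin\Acc}\bar s(q)$ is $0$, $1$ or $*$. So it returns $1$ exactly when $\supp s\subseteq\Acc$.
\end{itemize}
The algebra $\alg A_\varphi$ is idempotent, because $\theta=0$ when all arguments are equal to one vector.

We will also use a non-idempotent expansion. For $g\in\cD$ put $g^\sharp(x_1,\dots,x_k)=\iota\, g(\rho x_1,\dots,\rho x_k)$. Let $\alg A_\varphi^+$ be $\alg A_\varphi$ expanded by the unary operation $\iota\rho$ and by $g^\sharp$ for the five basic operations $g$ of $\alg D$. The map $g\mapsto g^\sharp$ commutes with composition, because $\rho\iota$ is the identity. By Lemma~\ref{lem:generation} it takes $\cD$ into $\Clo(\alg A^+_\varphi)$, and it preserves minors. Thus
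\begin{equation}\label{eq:easy}
\cD\le\Clo(\alg A^+_\varphi)\qquad\text{and}\qquad\Clo(\alg A_\varphi)\le\Clo(\alg A^+_\varphi).
\end{equation}

\subsection{Identities}

\begin{lemma}\label{lem:identities}
If $L(\varphi)$ has a component that is not pinned, then $\Clo(\alg A_\varphi)$ satisfies $\Sigma(P)$ for a loose set $P$.
\end{lemma}

\begin{proof}
Let $C\subseteq\{0,1\}^n$ be such a component and let $T=\{110,101,011,111\}$. Let $P$ be the set of faces in $U^{3+n}$ that have exactly one $*$ and both vertices in $T\times C$. The set $T\times C$ induces a connected subgraph of the cube. It has more than one vertex and no coordinate that is constantly $1$. The members of $P$ are the edges of this subgraph, so $P$ is loose. Every member of $P$ has at least two $1$s among its first three coordinates.

For variables $\tup u=(\tup e,x_1,\dots,x_n)$ define
\begin{gather*}
s_\ell=\start(z,\tup e,x_1,\dots,x_\ell),\qquad s_i=\step(z,\tup e,s_{i-1},x_i)\quad(\ell<i\le n),\\
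R=\halt(z,\tup e,s_n),\qquad f(z,\tup u)=R+\sum_{i<j}m(z,u_i,u_j).
\end{gather*}
Put $h(x,y,z)=x+y+z$. It remains to verify that $f(z,\tup a[z,y,w])=z+y$ for $\tup a\in P$ and $z,y,w\in A$. The tuple $\tup u=\tup a[z,y,w]$ has at least two entries $y$ and one entry $w$, and its other entries are $z$.

If $z=*$, then $R=*$. If $y=*$, then one of the $m$-summands is $*$. In both cases the two sides equal $*$. Assume from now on that $z,y\ne *$, so that at most one entry of $\tup u$ is $*$.
\begin{itemize}
\item Let $z=1$. All summands are $1$, and $z+y=1$.
\item Let $z$ be a vector and $y=1$. The $m$-summands are vectors, and $\theta=1$. We have $\rho\tup u\sqsubseteq\tup a$, so all vertices of $(\rho x_1,\dots,\rho x_n)$ lie in $C$. The support of $s_n$ consists of the states reached on these vertices, and these states are accepting. So $R=1=z+y$.
\item Let $z$ and $y$ be vectors. At most one entry of $\rho\tup u$ is nonzero, so $\theta=0$ and $R=z$. A pair of entries $y$ contributes the summand $z\vee y$. Every pair contains an entry $z$ or $y$, so no summand exceeds $z\vee y$ in any coordinate. The sum is $z\vee y$.\qedhere
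\end{itemize}
\end{proof}

\subsection{Minion homomorphism}

\begin{lemma}\label{lem:homo}
If every component of $L(\varphi)$ is pinned, then $\Clo(\alg A_\varphi^+)\le\cD$.
\end{lemma}

\begin{proof}
For an $N$-ary term operation $t$ of $\alg A^+_\varphi$ and $\tup a\in U^N$, we abbreviate $t(\iota a_1,\dots,\iota a_N)$ to $t(\tup a)$. Define $\xi(t)(\tup a)=\rho\,t(\tup a)$. The map $\xi$ preserves minors, so we only need to show that $\xi(t)\in\cD$.

By inspection, every basic operation of $\alg A_\varphi^+$ has the following properties. It is monotone with respect to $\sqsubseteq$, and it preserves the set of Boolean elements. It maps $(\iota a,\dots,\iota a)$ to $\iota a$ for each $a\in U$. It has an argument $z$ such that its value $v$ always satisfies $\rho(v)+\rho(z)=\rho(v)$. By induction on terms, $\xi(t)$ satisfies (D1) and (D2).

To prove (D3), fix a loose set $P\subseteq U^N$. Call $t$ a \emph{vector term} if $t(\tup a)$ is a vector for all $\tup a\in P$. By \eqref{eq:const}, a term that avoids $*$ on $P$ is either a vector term or constantly $1$ on $P$. Call $t$ \emph{safe} if it is not constantly $1$ on $P$ and, in case it is a vector term, satisfies one of the following.
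\begin{enumerate}[label=(S\arabic*)]
\item $\bot\in\supp t(\tup a)$ for some $\tup a\in P$.
\item There are $n\ge\ell$ and $N$-ary Kleene operations $c_1,\dots,c_n$, none of them constantly $1$ on $P$, with this property. For every $\tup a\in P$ and every vertex $u$ of $(c_1(\tup a),\dots,c_n(\tup a))$, the state reached on $u$ lies in $\supp t(\tup a)$.
\end{enumerate}
Both conditions persist when supports grow. We show by induction that every term is safe, which gives (D3).

A variable is not constantly $1$ because $P$ is not pinned. Its only possible vector value is $\iota(0)$, so it is safe.

Let $t=g^\sharp(t_1,\dots,t_k)$ with $g\in\cD$ and all $t_i$ safe. This includes the operation $\iota\rho$. The image of $P$ under $(\xi(t_1),\dots,\xi(t_k))$ is loose, so $t$ is not constantly $1$ by (D3) for $g$. Again the only possible vector value is $\iota(0)$.

Now let $t$ arise by applying a basic operation of $\alg A_\varphi$ to safe terms, which we denote by the names of the corresponding arguments. If $t$ takes the value $*$ on $P$, it is safe. Otherwise $z$ avoids $*$, so $z$ is a vector term.

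If $t=z+x$, then $x$ also avoids $*$ and is a vector term. So in this case, and also when $t=m(z,u,v)$, the term $t$ is a vector term with $\supp t(\tup a)\supseteq\supp z(\tup a)$. Hence it is safe.

For the remaining three operations, the trigger $\theta$ is a Kleene operation of $\tup a$ that avoids $*$ on $P$. It is therefore constant on $P$. If it is $0$, then $t$ agrees with $z$ on $P$. Assume that it is $1$.
\begin{itemize}
\item For $\start$, condition (S2) holds with $c_i=\xi(x_i)$.
\item For $\step$, suppose first that $s$ is not a vector term or satisfies (S1). Then $\bot\in\supp s(\tup a)$ for some $\tup a\in P$. Since $\bot$ is a sink, $t$ satisfies (S1). Otherwise $s$ satisfies (S2), and so does $t$ with the additional operation $c_{n+1}=\xi(x)$.
\item For $\halt$, the term $t$ either agrees with $z$ on $P$ or is constantly $1$ on $P$. We exclude the second case. It would give $\supp s(\tup a)\subseteq\Acc$ for all $\tup a\in P$, so $s$ would be a vector term satisfying (S2). The faces $(c_1(\tup a),\dots,c_n(\tup a))$, $\tup a\in P$, then form a connected set all of whose vertices lie in $L(\varphi)$. These vertices lie in a single component, which is pinned by some position $i$. Then $c_i$ is constantly $1$ on $P$, a contradiction.\qedhere
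\end{itemize}
\end{proof}

\subsection{Boolean targets}\label{subsec:boolean}

We now show that a three-element target is necessary.

\begin{theorem}\label{thm:boolean}
For every clone $\mathcal B$ on $\{0,1\}$, it is decidable whether a given finite algebra $\alg A$ satisfies $\Clo(\alg A)\le\mathcal B$.
\end{theorem}

\begin{proof}
Let $N_k=\{0,1\}^k\setminus\{(1,\dots,1)\}$. By Post's classification \cite{Post}, up to exchanging $0$ and $1$, the clone $\mathcal B$ is $\Pol(\Gamma)$ or $\Pol(\Gamma\cup\{N_1,N_2,\dots\})$ for a finite set $\Gamma$. Let $F$ be the finite algebra of binary term operations of $\alg A$, with coordinates indexed by $\{0,1\}$. By Lemma~\ref{lem:X}, it is enough to decide for each $X\colon F\to\{0,1\}$ whether the image of $\xi_X$ lies in $\mathcal B$.

The image of $\xi_X$ preserves a relation with $k$ tuples if and only if its $k$-ary part does, and this can be checked. It remains to deal with the family of all $N_k$.

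A Boolean operation violates some $N_k$ exactly when, for each coordinate $i$, it takes the value $1$ on a tuple $\tup b$ with $b_i=0$. If $\xi_X(t)$ has this property for a term $t$, then it still has it after the occurrences of variables in $t$ are renamed to be pairwise distinct. So we may restrict attention to terms in which each variable occurs exactly once. For such a term put
\[
V(t)=\{t^{(\tup b)}\mid\tup b\text{ Boolean}\}\subseteq F,\qquad
\mathcal W(t)=\bigl\{\{t^{(\tup b)}\mid\tup b\text{ Boolean},\ b_i=0\}\bigm|x_i\text{ occurs in }t\bigr\}.
\]
Let $t=g(t_1,\dots,t_k)$ for a basic operation $g$. The $t_j$ have disjoint sets of variables, so $V(t)=g(V(t_1),\dots,V(t_k))$. The members of $\mathcal W(t)$ are obtained from this expression by replacing one $V(t_j)$ with a member of $\mathcal W(t_j)$. There are finitely many possible pairs $(V,\mathcal W)$, so we can compute all pairs that occur. Finally, $\xi_X(t)$ violates some $N_k$ if and only if every member of $\mathcal W(t)$ intersects $X^{-1}(1)$.
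\end{proof}

\subsection{Summary}

We are ready to prove the main result.

\begin{theorem}\label{thm:main}
Let $\alg D$ be the three-element algebra of Section~\ref{sec:three}. There is a finite set $A$ such that the following problems are undecidable.
\begin{enumerate}[label=(\roman*)]
\item Given an idempotent algebra $\alg A$ on $A$, is $\Clo(\alg A)\le\Clo(\alg D)$?
\item Given an algebra $\alg A$ on $A$, is $\Clo(\alg A)\sim\Clo(\alg D)$?
\item Given two finite idempotent algebras, are their clones equivalent?
\item Given an idempotent algebra on $A$, does it satisfy the Mal'cev condition \eqref{eq:malcev}?
\end{enumerate}
The first three problems are $\Pi^0_1$-complete, and the last one is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The upper bounds follow from the remark after Lemma~\ref{lem:X} and from the fact that each single $\Sigma(P)$ can be tested.

The algebras $\alg A_\varphi$ and $\alg A^+_\varphi$ are computable from $\varphi$, and their universe does not depend on $\varphi$. Suppose that all components of $L(\varphi)$ are pinned. By Lemma~\ref{lem:homo} and \eqref{eq:easy},
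\[
\Clo(\alg A_\varphi)\le\Clo(\alg A_\varphi^+)\sim\cD.
\]
By Lemma~\ref{lem:Dfails}, $\alg A_\varphi$ then does not satisfy \eqref{eq:malcev}. Suppose instead that some component is not pinned. Then both algebras satisfy \eqref{eq:malcev} by Lemma~\ref{lem:identities}, so neither clone has a minion homomorphism to $\cD$. Together with Lemmas~\ref{lem:generation} and~\ref{lem:languages}, this proves the statements about (i), (ii) and (iv).

For (iii), let $\alg B_\varphi$ be the algebra on $A\times U$ with the following basic operations. Each basic operation of $\alg A_\varphi$ or $\alg D$ acts on its own factor, and acts as the first projection on the other factor. There is one more operation, $((a,u),(a',u'))\mapsto(a,u')$. This algebra is idempotent, and its term operations are all pairs of a term operation of $\alg A_\varphi$ and one of $\alg D$ of the same arity. Hence $\Clo(\alg B_\varphi)\sim\Clo(\alg A_\varphi)$ if and only if $\Clo(\alg A_\varphi)\le\cD$.
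\end{proof}

Two clones on finite sets are equivalent exactly when their minion cores are isomorphic \cite[Section 3]{BK}. So by (ii), no algorithm recognizes the algebras whose minion core is that of $\alg D$.

\section{Binary relations with bounded projections}\label{sec:binary}

The goal of this section is to embed every countable poset into the pp-constructibility poset. We construct multisorted clones $\cC_1,\cC_2,\dots$ and loose sets $P_1,P_2,\dots$ such that $\cC_d\le\cC_{d'}$ whenever $d$ divides $d'$, and $\cC_d$ satisfies $\Sigma(P_n)$ exactly when $d$ does not divide $n$.

\subsection{Graphs}

All graphs are undirected, and every vertex is adjacent to itself. Homomorphisms therefore do not increase distances.

Let $F$ be the tree with the ten vertices $o$ and $b_c,a_c,t_c$ ($c\in\mathbb Z_3$), formed by the three paths $o,b_c,a_c,t_c$. For $n\ge0$, let $H_n$ be obtained from $F$ by adding a path $v_0,v_1,\dots,v_{3n}$ and joining each $v_i$ to $a_{i\bmod3}$. We call $i\bmod 3$ the \emph{colour} of $v_i$.

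\begin{lemma}\label{lem:rigid}
Let $m\ge0$ and $n\ge1$. If there is a homomorphism $\phi$ from $H_m$ that is onto the vertices of $H_n$, then $m=n$.
\end{lemma}

\begin{proof}
Counting vertices gives $m\ge n$. In both graphs, distinct vertices $t_c,t_{c'}$ are at distance $5$. The shortest paths between them are the paths $t_c,a_c,v,v',a_{c'},t_{c'}$, where $v,v'$ are consecutive vertices of the added path with colours $c,c'$.

All other distances are at most $4$. Indeed, a vertex other than $t_0,t_1,t_2$ is within distance $3$ of every $a_c$. Unless it is $o$, it is also adjacent to some $a_c$, while $o$ is within distance $3$ of every vertex.

Preimages of $t_0,t_1,t_2$ are pairwise at distance at least $5$, so $\phi$ permutes these three vertices. Every edge $v_iv_{i+1}$ lies on a shortest path between two of them. Hence $\phi$ maps $v_i,v_{i+1}$ to consecutive vertices of the added path, and it permutes the colours. The vertices $v_{i-1}$ and $v_{i+1}$ have different colours, so they have different images. The image of the path thus never turns back, and $m\le n$.
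\end{proof}

Let $n\ge1$. To a vertex $u$ of $H_n$ we assign a face $\tup p_u$ with two coordinates, $v$ and $v'$, for every vertex $v$ of $H_n$:
\[
\tup p_u(v)=\begin{cases}1&\text{if }v=u,\\ *&\text{if $v$ is at distance $1$ from $u$},\\ 0&\text{otherwise},\end{cases}
\qquad
\tup p_u(v')=\begin{cases}*&\text{if }v=u,\\ 1&\text{otherwise.}\end{cases}
\]
We call the coordinates $v'$ \emph{primed}. Two faces $\tup p_u$ and $\tup p_{v}$ meet if and only if $u$ and $v$ are adjacent. So the set $P_n$ of all the faces $\tup p_u$ is loose.

\subsection{The clones}

Fix $d\ge1$. For $i\in\mathbb Z_{3d}$, extend $F$ by one vertex $v$ joined to $a_{i\bmod 3}$. Let $S_i$ consist of all maps from this graph to $U$ that send adjacent vertices to values that meet, together with one additional element $\marked$. We regard $\marked$ as a marked copy of the constant map $\one$, so all its coordinates are $1$. We call $\one$ and $\marked$ \emph{full}. Since the graph is connected,
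\begin{equation}\label{eq:starfree}
\text{the only elements of $S_i$ without a coordinate $*$ are $\zero$, $\one$ and $\marked$.}
\end{equation}

The set of relations $\Gamma_d$ has the sorts $U$, $O=\{0,1\}^3\setminus\{(0,0,0)\}$, and $S_i$ for $i\in\mathbb Z_{3d}$. It consists of
\begin{itemize}
\item the graphs of all coordinate maps $O\to U$ and $S_i\to U$;
\item the \emph{transitions} $T_i\subseteq S_i\times S_{i+1}$, where $(\sigma,\sigma')\in T_i$ if $\sigma$ and $\sigma'$ agree on $F$, $\sigma(v)$ meets $\sigma'(v)$, and $(\sigma,\sigma')\ne(\marked,\one)$;
\item the unary relations $S_0\setminus\{\one\}$ and $S_0\setminus\{\marked\}$, and all singletons.
\end{itemize}
Let $\cC_d=\Pol(\Gamma_d)$. If $d$ divides $d'$, then $\cC_d\le\cC_{d'}$. Indeed, for $i\in\mathbb Z_{3d'}$ we can use on $S_i$ the component that belongs to the sort $S_{i\bmod 3d}$.

\begin{lemma}\label{lem:divides}
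If $d$ divides $n$, then $\cC_d$ does not satisfy $\Sigma(P_n)$.
\end{lemma}

\begin{proof}
Suppose that $h,f\in\cC_d$ satisfy $\Sigma(P_n)$. On $U$, the three equal values $h(1,0,0)$, $h(0,1,0)$, $h(0,0,1)$ form an element of $O$, so they are $1$. Hence $f(0,\tup p_u)=1$ for every vertex $u$.

Call a sequence $\sigma_0,\dots,\sigma_{3n}$ with $\sigma_i\in S_{i\bmod3d}$ \emph{admissible} if consecutive members are related by the transitions, $\sigma_0\ne\one$, and $\sigma_{3n}\ne\marked$. Since $3d$ divides $3n$, polymorphisms preserve the set of admissible sequences. No admissible sequence consists of full elements only, because its members would all be marked.

Each coordinate of the tuples $(0,\tup p_u)$, as a function of $u$, is a map $H_n\to U$. It sends adjacent vertices to values that meet, and it is not constantly $1$. Let $\sigma_i$ be its restriction to $F\cup\{v_i\}$, marked exactly when the map is constantly $1$ on $F\cup\{v_0,\dots,v_i\}$. This sequence is admissible. Apply $f$ to the sequences obtained from all the coordinates. The result is admissible, and by the coordinate relations all its members are full. This is a contradiction.
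\end{proof}

\begin{lemma}\label{lem:notdivides}
If $d$ does not divide $n$, then $\cC_d$ satisfies $\Sigma(P_n)$.
\end{lemma}

\begin{proof}
On $U$ we define $h(x,y,z)=x+y+z$ and
\[
f(z,\tup x)=\begin{cases}*&\text{if at least two primed entries of $\tup x$ are }*,\\ z\triangleright[P_n](\tup x)&\text{otherwise.}\end{cases}
\]
These are idempotent Kleene operations, and $z$ is a leader of $f$.

We check that $f(z,\tup p_u[z,y,w])=z+y$. All primed entries of $\tup p_u[z,y,w]$ but one are $y$. This settles the case $y=*$. For $y\ne *$ the second line of the definition applies, which settles the case $z\neq0$. Finally, $\tup p_u[0,1,w]\sqsubseteq\tup p_u$, while $\tup p_u[0,0,w]$ meets no member of $P_n$.

We let $h$ and $f$ act coordinatewise on $O$ and on the $S_i$. They preserve $O$ because they have leaders, and they respect the meeting conditions because they are Kleene operations. What remains is to choose between $\one$ and $\marked$ when the result is full. We must do this so that the identities hold, the sets $S_0\setminus\{\one\}$ and $S_0\setminus\{\marked\}$ are preserved, and no transition produces the pair $(\marked,\one)$.

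\smallskip
\emph{The operation $h$.} If the result of $h$ is full, then by \eqref{eq:starfree} each argument is $\zero$, $\one$ or $\marked$, and not all are $\zero$. We mark the result if there are at least as many arguments $\marked$ as arguments $\one$. This operation is symmetric and idempotent, and it preserves both unary relations. Consider a transition between two triples with full results. An argument $\zero$ stays $\zero$ and an argument $\marked$ stays $\marked$, so a marked result stays marked. We record that
\begin{equation}\label{eq:h}
\text{if $h(z,z,y)$ is full, then it equals $z$ when $z\ne\zero$, and equals $y$ when $z=\zero$.}
\end{equation}

\smallskip
\emph{The operation $f$.} If the result of $f(z,\tup x)$ is full, then $z\in\{\zero,\one,\marked\}$. If $z\ne\zero$, we let the result be $z$. If $z=\zero$, we call the tuple $\tup x$ \emph{live}.

A \emph{run} is a nonempty sequence of live tuples in consecutive sorts $S_i,S_{i+1},\dots$ that are related entrywise by the transitions. A live tuple is a \emph{source} if
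\begin{enumerate}[label=(\alph*)]
\item it belongs to the sort $S_0$ and has no entry $\one$, or
\item it has the form $\tup p_u[\zero,\marked,w]$.
\end{enumerate}
A live tuple is \emph{hot} if it is the last member of a run that starts at a source. For live $\tup x$, we mark $f(\zero,\tup x)$ exactly when $\tup x$ is hot.

\begin{claim}\label{claim:hot}
Every hot tuple in the sort $S_0$ has an entry $\marked$. No tuple $\tup p_u[\zero,\one,w]$ is hot.
\end{claim}

\begin{proof}
Consider a run that starts at a source. Form a graph $K$ from $F$ by adding a path with one vertex for each tuple of the run, and joining the vertex of a tuple in $S_i$ to $a_{i\bmod3}$. Every vertex $x$ of $K$ determines a face, formed by the values at $x$ of the entries of the run. The tuples are live, so this face is below $\tup p_{\phi(x)}$ for some vertex $\phi(x)$ of $H_n$. The faces of adjacent vertices meet, so any such choice of $\phi$ is a homomorphism $K\to H_n$.

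If a vertex $v$ is not in the image of $\phi$, then the entry at the primed coordinate $v'$ is full in every tuple of the run. If it is marked in the first tuple, it is marked in all of them.

Call a tuple \emph{special at $u$} if it has the form $\tup p_u[\zero,y,w]$ with $y$ full. Suppose first that the first or the last tuple of the run is special at $u$. We may then choose $\phi$ to be constantly $u$ on $F$. The image of $\phi$ lies in the neighbourhood of $u$, which misses at least two vertices of $H_n$. If the tuple at the other end of the run is special too, fix a vertex at which it is special. Choose $v$ outside the neighbourhood of $u$ and different from that vertex.

The entry at $v'$ in the first tuple is marked. For a source of type (a) this is because the entry is full and is not $\one$. For type (b) it is one of the entries $\marked$. So the entry at $v'$ is marked in the last tuple as well. If the last tuple is special, this entry is its $y$. This proves the second statement, and it proves the first statement for sources of type (b).

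Suppose now that the run starts at a source of type (a) and ends in $S_0$. Then $K=H_m$ for a multiple $m$ of $d$. Since $m\neq n$, Lemma~\ref{lem:rigid} gives a vertex $v$ outside the image of $\phi$. The entry at $v'$ is marked throughout the run.
\end{proof}

We can now finish the proof. The operation $f$ is idempotent. If it returns $\one$ in the sort $S_0$, then either $z=\one$, or $\tup x$ is live and is not a source, and therefore has an entry $\one$. If it returns $\marked$ in $S_0$, then either $z=\marked$, or $\tup x$ has an entry $\marked$ by the claim. So both unary relations are preserved.

Consider a transition from $(z,\tup x)$ to $(\tilde z,\tilde{\tup x})$, where the first result is $\marked$ and the second is full. The element $\tilde z$ has no coordinate $*$ and agrees with $z$ on $F$. If $z=\marked$, then $\tilde z=\marked$. If $z=\zero$, then $\tilde z=\zero$, and $\tilde{\tup x}$ is hot because $\tup x$ is hot. In both cases the second result is marked.

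The identity $f(z,\tup p_u[z,y,w])=h(z,z,y)$ holds coordinatewise. When the common value is full, the marks agree by \eqref{eq:h}. For $z\ne\zero$ both sides are $z$. For $z=\zero$ the left side is $y$, by (b) if $y=\marked$ and by the claim if $y=\one$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:universal}
Every countable poset embeds into the pp-constructibility poset of finite structures with finite signatures. The structures can be chosen to have only binary relations whose projections have at most $3^{11}+1$ elements.
\end{theorem}

\begin{proof}
For a nonempty finite set $M$ of positive integers, let $\Gamma_M$ be the union of the $\Gamma_d$, $d\in M$, on pairwise disjoint sorts. Its clone $\cC_M$ is the product of the clones $\cC_d$. We claim that
\begin{equation}\label{eq:domination}
\cC_M\le\cC_{M'}\quad\text{if and only if}\quad\text{every element of $M'$ has a divisor in $M$.}
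\end{equation}
The ``if'' part holds because $\cC_d\le\cC_{d'}$ whenever $d$ divides $d'$. If $n\in M'$ has no divisor in $M$, then $\cC_M$ satisfies $\Sigma(P_n)$ by Lemma~\ref{lem:notdivides}, whereas $\cC_{M'}$ does not by Lemma~\ref{lem:divides}.

The order in \eqref{eq:domination} is known to be universal \cite{FHL}, and we include the short argument. Enumerate a countable poset as $x_1,x_2,\dots$ and let $q_1,q_2,\dots$ be the primes. Put
\[
m_j=\prod\{q_k\mid k\le j,\ x_k\le x_j\},\qquad M_i=\{m_j\mid j\le i,\ x_i\le x_j\}.
\]
Then $m_j$ has a divisor in $M_i$ if and only if $x_i\le x_j$. Indeed, let $x_i\le x_j$. If $j\le i$, then $m_j\in M_i$. If $j>i$, then $m_i\in M_i$ divides $m_j$. Conversely, if $m_k\in M_i$ divides $m_j$, then $q_k$ divides $m_j$, so $x_i\le x_k\le x_j$.

Since $m_j\in M_j$, and every $m_k\in M_j$ has $x_j\le x_k$, it follows that $\cC_{M_i}\le\cC_{M_j}$ if and only if $x_i\le x_j$.

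All sorts have at most $3^{11}+1$ elements, so Lemma~\ref{lem:sorts} replaces each $\Gamma_{M_i}$ by a structure of the required form. By \cite{wonderland}, the order $\le$ on their polymorphism clones is pp-constructibility.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} rules out an effective classification of finite algebras up to minion homomorphisms, even for idempotent algebras on a fixed set. Theorem~\ref{thm:universal} shows that restricting to finitely related clones, where the order is decidable, excludes no countable poset.

We have not tried to minimize the size of $A$. The target cannot be made smaller, but we do not know whether the problem remains undecidable when both algebras have three elements. We also do not know whether there is a three-element algebra $\alg E$ for which it is undecidable whether $\Clo(\alg E)\le\Clo(\alg B)$.

For binary relations whose projections have at most $k$ elements, the poset has width two when $k=2$ \cite{BK} and is universal when $k=3^{11}+1$. What is the least $k$ for which it is universal? In particular, is a classification still possible for $k=3$?

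\end{document}
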